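\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\boldsymbol{\nu}}
\newcommand{\bt}{\boldsymbol{\tau}}
\newcommand{\bxi}{\boldsymbol{\xi}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cU}{\mathcal{U}_\Lambda}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sA}{\mathsf{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Supersonic flow at the triple point]{Supersonic Flow at the Triple Point of Weak Mach Reflection for the Full Euler System}
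\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper is concerned with the von Neumann triple point paradox: three shocks are observed to meet in the reflection of a weak shock, although the three-shock theory has no solution. Guderley conjectured in 1947 that the flow behind such a triple point contains a supersonic region. We prove this for the full Euler system, for every bounded entropy solution whose three shocks have tangents at the triple point and whose flow near that point is neither stagnant nor reversed. The flow behind the shocks may contain arbitrary vorticity, slip lines, and further shocks. We show that the Mach number exceeds one by a definite amount, either immediately behind one of the shocks or on a fixed fraction of every small disc about the triple point. For every adiabatic exponent, this holds in particular when the incoming Mach number is at most $\sqrt{3/2}$ and the flow behind the incident shock is supersonic. For shocks of any strength, we prove that a solution of this class that is subsonic behind the triple point converges there to a three-shock configuration. The proofs rest on an identity for differences along the streamlines and on a Liouville theorem in a slit plane.
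\end{abstract}

\keywords{Von Neumann paradox, triple point, Mach reflection, Guderley's conjecture, three-shock theory, full Euler system, entropy solutions, mixed elliptic-hyperbolic type}
\subjclass[2020]{Primary: 35Q31, 35L67, 35M30, 76H05, 76L05; Secondary: 35B53, 35L65, 76N10}
\maketitle

\section{Introduction}

This paper is concerned with the structure of the flow at the triple point in the Mach reflection of a weak shock. The question, known as the von Neumann triple point paradox, has been debated in gas dynamics since the 1940s. It also bears on the general theory of multidimensional conservation laws, since triple points are among the elementary singularities of two-dimensional entropy solutions.

Our purpose is to decide between two explanations of the paradox within the inviscid theory. According to the first, the flow behind the triple point is subsonic, but so singular that the usual matching conditions do not apply. According to the second, conjectured by Guderley \cite{Gu1,Gu2}, a supersonic region is attached to the triple point. We prove that the second alternative is forced by the conservation laws and the entropy inequality.

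The full Euler system for a polytropic gas is
\begin{equation}\label{euler}
\begin{cases}
\partial_t\rho+\dv(\rho\bu)=0,\\
\partial_t(\rho\bu)+\dv(\rho\bu\otimes\bu)+\nabla p=0,\\
\partial_t(\rho\mathcal E)+\dv\big((\rho\mathcal E+p)\bu\big)=0,
\end{cases}
\qquad \mathcal E=\frac{|\bu|^2}{2}+\frac{p}{(\gamma-1)\rho},
\end{equation}
for $\mathbf x\in\R^2$, with density $\rho$, velocity $\bu$, pressure $p$, and adiabatic exponent $\gamma>1$. The sound speed is $c=\sqrt{\gamma p/\rho}$. An entropy solution is a weak solution for which $S=\ln(p\rho^{-\gamma})$ satisfies
\begin{equation}\label{entropy}
\partial_t(\rho S)+\dv(\rho S\bu)\ge0 .
\end{equation}

When a plane shock hits a thin wedge, the incident shock, the reflected shock, and the Mach stem meet at a triple point $T$. In the frame of $T$, one stream of gas crosses the first two shocks and another crosses the Mach stem. The three-shock theory of von Neumann \cite{vN} assumes that each stream has a limiting state at $T$ and that the two are separated by a slip line. The two states must then have equal pressures and parallel velocities. For weak shocks these conditions cannot be met, and yet the experiments show a triple point; see Bleakney and Taub \cite{BT}.

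We prove that the conditions of the three-shock theory hold whenever the flow behind $T$ is subsonic or sonic, even if this is true only asymptotically and on average (Theorem \ref{thm2}). When these conditions cannot be met, the Mach number exceeds $1+\delta$ arbitrarily close to $T$, for a definite $\delta>0$ (Theorem \ref{thm1}). We assume that the three shocks are $C^1$ up to $T$, that the solution is bounded and away from vacuum, and that one component of the velocity relative to $T$ has a positive lower bound. The last assumption cannot be omitted (Remark \ref{rem:dead}). Apart from having traces on the shocks, the flow behind them is only assumed to be measurable.

The main difficulty is that no elliptic theory is available in this class. The solution cannot be differentiated, the ellipticity degenerates at the sonic states, and entropy may be produced by infinitely many small shocks. Our main tool is an exact identity for finite differences along the streamlines. It shows that the entropy production disappears under blow-up at $T$ and that the blow-up sequences are compact. For their limits, the streamline averages of the pressure and the flow slope have a Jacobian of one sign, whose integral reduces to a contribution from the triple point. We show that this contribution vanishes.

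The algebraic side of the problem was studied by von Neumann \cite{vN} and Henderson \cite{He}, and later by Henderson and Menikoff \cite{HM}, Serre \cite{Se}, Vasilev, Elperin, and Ben-Dor \cite{VEB}, and Elling \cite{El}. These works treat flows with limiting states in sectors about $T$. Singular behavior at $T$ was proposed by Sternberg \cite{St} and by Tabak and Rosales \cite{TR}, and a degenerate reflected wave by Colella and Henderson \cite{CH}. Guderley's supersonic region is very small, and it was found numerically only fifty years after his prediction, by Vasil'ev and Kraiko \cite{VK} and Hunter and Brio \cite{HB}. Tesdall and Hunter \cite{TH} and Tesdall, Sanders, and Keyfitz \cite{TSK} then computed whole sequences of supersonic patches and shocks, and Skews and Ashworth \cite{SA} gave experimental evidence. The closest rigorous result known to us concerns a simplified model. Gamba, Rosales, and Tabak \cite{GRT} showed for the unsteady transonic small disturbance equation that, under mild assumptions on the solution, the flow behind the triple point cannot be strictly subsonic. That model has no vorticity, entropy, or slip lines, and the conclusion leaves open a flow that only becomes sonic at $T$. We are not aware of an earlier proof for \eqref{euler}, even for piecewise smooth flows.

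A related problem is the stability of a three-shock configuration when one exists. This was studied by S.~Chen \cite{Ch1,Ch2} and recently by J.~Chen, Deng, and You \cite{CDY}. Fang, Liu, and Yuan \cite{FLY} proved the uniqueness of the flat configuration among piecewise $C^1$ steady flows under suitable downstream conditions. For regular reflection, we refer to G.-Q.~Chen and Feldman \cite{CF}.

Several known techniques enter our proof. Lagrangian coordinates were used for weak solutions by Wagner \cite{Wa} and for Mach configurations in \cite{Ch1}. The monotonicity of the mass flux up to the sonic speed underlies the compactness framework of Chen, Huang, and Wang \cite{CHW}. Golse and Perthame \cite{GP} obtained fractional regularity from quadratic identities for differences. The reduction of a signed Jacobian integral to a contribution from one singular point was used at a wedge corner, for potential flow, by Chen, Feldman, Hu, and Xiang \cite{CFHX}.

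The rest of the paper is arranged as follows. In \S\ref{sec2}, we formulate the problem, find an explicit range in which the three-shock theory fails, define Mach configurations, and state the theorems. In \S\ref{sec3}, we prove the compactness of the blow-up sequences and the Liouville theorem, and deduce the theorems from them. In Appendix \ref{app}, we construct Lagrangian coordinates for bounded solutions in the presence of source terms.

\section{Mathematical formulation of the triple point problem}\label{sec2}

We begin with the reflection problem (Problem 2.1) and its self-similar form. We then turn to the algebraic problem of the three-shock theory (Problem 2.2), and finally to the class of solutions in which the two are compared.

\subsection{The shock reflection problem}

Let state (0), $(\rho_0,\mathbf 0,p_0)$, and state (1), $(\rho_1,\bu_1,p_1)$, be the states ahead of and behind a plane shock moving in the $x_1$-direction. Let $\mathcal W=\{|x_2|<x_1\tan\theta_{\rm w}\}$ be the wedge.

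\smallskip
{\bf Problem 2.1} (shock reflection problem). Find an entropy solution of \eqref{euler}--\eqref{entropy} outside $\mathcal W$, with velocity tangent to $\partial\mathcal W$, which at $t=0$ equals state (1) for $x_1<0$ and state (0) for $x_1>0$.
\smallskip

For solutions depending only on $\bxi=\mathbf x/t$, let $\bv=(u,v):=\bu-\bxi$ be the pseudovelocity. We write
\[
U=(\rho,\bv,p),\qquad M=\frac{|\bv|}{c},\qquad B=\frac{|\bv|^2}{2}+\frac{c^2}{\gamma-1},
\]
and call $U$ subsonic, sonic, or supersonic according as $M<1$, $M=1$, or $M>1$. Then \eqref{euler}--\eqref{entropy} become
\begin{equation}\label{bal}
\begin{aligned}
&\dv(\rho\bv)=f_0,&&\dv(\rho\bv\otimes\bv)+\nabla p=(f_1,f_2),\\
&\dv(\rho B\bv)=f_3,\qquad&&\dv(\rho S\bv)\ge f_4,
\end{aligned}
\end{equation}
with $f_0=-2\rho$, $(f_1,f_2)=-3\rho\bv$, $f_3=-\rho(2B+|\bv|^2)$, and $f_4=-2\rho S$.

We use only the boundedness of the $f_i$. From now on, an \emph{entropy solution} is a distributional solution of \eqref{bal} with some $f_i\in L^\infty$. This also includes steady plane flows, and steady axisymmetric flows without swirl away from the axis.

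\subsection{The three-shock theory and its failure for weak shocks}

Set
\[
\mu=\frac{\gamma-1}{\gamma+1}\in(0,1),\qquad g(n)=1+\mu(n-1).
\]
Consider a discontinuity with unit normal $\bn$ and unit tangent $\bt$, and a state $U$ on one side with $\bv\cdot\bn>0$. By the Rankine--Hugoniot conditions, the state $U'\ne U$ on the other side is given by
\begin{equation}\label{RH}
\frac{p'}{p}=1+(1+\mu)(n-1),\quad
\frac{\rho}{\rho'}=\frac{\bv'\cdot\bn}{\bv\cdot\bn}=\frac{g(n)}{n},\quad
\bv'\cdot\bt=\bv\cdot\bt,\quad n:=\frac{(\bv\cdot\bn)^2}{c^2};
\end{equation}
see \cite{CoF}. These formulas imply
\begin{equation}\label{RH2}
B'=B,\qquad \frac{\rho'}{\rho}=\frac{p'+\mu p}{p+\mu p'},\qquad
\frac{|\bv'|^2-c'^2}{c^2}=M^2-n-(n-1)\frac{g(n)}{n}.
\end{equation}
If $U$ is the upstream state, the entropy inequality requires $n>1$, and then $c'>c$. If $U$ is the downstream state, then $n<1$. For $\bv\cdot\bn\ge c$, we denote the state \eqref{RH} by $\cH(U,\bn)$. The map $\cH$ is continuous, and $\cH(U,\bn)=U$ when $n=1$.

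\smallskip
{\bf Problem 2.2} (subsonic three-shock problem). Given $U_0$ and $U_1=\cH(U_0,\bn_1)$ with $p_1>p_0$, find unit vectors $\bn_2$ and $\bn_3$ such that $U_2=\cH(U_1,\bn_2)$ and $U_3=\cH(U_0,\bn_3)$ satisfy $M_2\le1$, $M_3\le1$, and
\begin{equation}\label{3ST}
p_2=p_3,\qquad \bv_2\parallel\bv_3 .
\end{equation}

The following explicit form of the paradox holds for all $\gamma>1$.

\begin{lemma}\label{lem:alg}
If $M_1>1$ and $M_0^2\le\frac32$, then Problem {\rm 2.2} has no solution.
\end{lemma}

\begin{proof}
Suppose that there is a solution. Choose units so that $\rho_1=c_1=1$, and hence $(1+\mu)p_1=1-\mu$. Set
\[
m=M_1^2,\qquad s=(\bv_1\cdot\bn_1)^2,\qquad t=(\bv_1\cdot\bn_2)^2 .
\]
Then $U_0$ and $U_2$ are obtained from $U_1$ by \eqref{RH} with $n=s$ and $n=t$, respectively. Since $M_2\le1<M_1$, we have $0<s<1<t\le m$. Also,
\begin{equation}\label{dp}
p_1-p_0=(1-\mu)(1-s),\qquad p_2-p_1=(1-\mu)(t-1).
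\end{equation}

1. We first express the assumptions in these variables. Since $g(t)\le t$ and $M_2\le1$, the last formula of \eqref{RH2} gives $m-t\le t-1$. Since $g(s)\ge s$ and $c_0<1$, it also gives $\frac12\ge M_0^2-1\ge m+1-2s$. Thus, with $\kappa=t-1$ and $l=m-t$,
\begin{equation}\label{range}
0\le l\le\kappa,\qquad \kappa+l=m-1\le\tfrac12,\qquad m-s\le s-\tfrac12\le\tfrac s2 .
\end{equation}

2. Let $\sT=\rho\bv\otimes\bv+pI$ be the momentum flux. We compute $\det(\sT_2-\sT_0)$ in two ways.

Across a shock, the jump $[\sT]$ is symmetric and annihilates $\bn$, so that $[\sT]=\big([p]+[\rho](\bv\cdot\bt)^2\big)\bt\otimes\bt$. By \eqref{RH} and \eqref{dp}, $\rho_1-\rho_0=(p_1-p_0)/g(s)$ and $\rho_2-\rho_1=(p_2-p_1)/g(t)$. Adding the jumps across the incident and reflected shocks, we find
\begin{equation}\label{det1}
\det(\sT_2-\sT_0)=(p_1-p_0)(p_2-p_1)\,\frac{(g(s)+m-s)(g(t)+m-t)}{g(s)g(t)}\,|\bn_1\times\bn_2|^2 .
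\end{equation}
Resolving $\bn_1$ and $\bn_2$ along and across $\bv_1$, we have
\begin{equation}\label{angle}
|\bn_1\times\bn_2|^2\ge\frac{\big(\sqrt{t(m-s)}-\sqrt{s(m-t)}\big)^2}{m^2}=\frac{(t-s)^2}{G},
\end{equation}
where $G:=\big(\sqrt{t(m-s)}+\sqrt{s(m-t)}\big)^2$.

Next, let $\be$ be a unit vector parallel to $\bv_2$ and $\bv_3$. All four states have the same $B$, and $\rho|\bv|^2=2B\rho-\frac{2\gamma}{\gamma-1}p$. Hence \eqref{3ST} gives $\sT_2-\sT_3=\beta\,\be\otimes\be$ with $\beta=2B(\rho_2-\rho_3)$. The second formula of \eqref{RH2}, applied to the three shocks, yields
\[
\rho_2-\rho_3=\frac{\mu(1-\mu)(p_1-p_0)(p_2-p_1)(p_2-p_0)}{(p_1+\mu p_0)(p_1+\mu p_2)(p_0+\mu p_2)}>0 .
\]
The factors in the denominator equal $1-\mu$ times $g(s)$, $g(t)$, and $s+\mu\kappa$, respectively. Moreover, $2\mu B=g(m)$. Since $\det(\sT_3-\sT_0)=0$, we obtain
\begin{equation}\label{det2}
\begin{aligned}
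\det(\sT_2-\sT_0)&=\beta\,\be^\perp\!\cdot(\sT_3-\sT_0)\be^\perp=\beta\big(p_2-p_0-\rho_0(\bv_0\cdot\be^\perp)^2\big)\\
&\le\beta(p_2-p_0)=(p_1-p_0)(p_2-p_1)\frac{g(m)(t-s)^2}{g(s)g(t)(s+\mu\kappa)} .
\end{aligned}
\end{equation}
It follows from \eqref{det1}--\eqref{det2} that
\begin{equation}\label{FG}
F:=\frac{(g(s)+m-s)(g(t)+m-t)(s+\mu\kappa)}{g(m)}\le G .
\end{equation}

3. We show that \eqref{range} and \eqref{FG} are incompatible. Since $l\le\frac14$ and $s<1$,
\[
g(s)+m-s\ge m,\qquad g(t)+m-t\ge(1+l)(1+\tfrac45\mu\kappa),\qquad s+\mu\kappa\ge s(1+\mu\kappa).
\]
By \eqref{range}, $(1+\frac45\mu\kappa)(1+\mu\kappa)\ge1+\frac9{10}\mu(m-1)\ge\frac{29}{30}g(m)$. Therefore,
\[
F\ge\tfrac{29}{30}s(1+\kappa+l)(1+l),\qquad
G\le\tfrac32t(m-s)+3s(m-t)\le s\big(\tfrac34(1+\kappa)+3l\big).
\]
The difference of these two bounds increases with $\kappa$. Replacing $\kappa$ by $l$, we arrive at
\[
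\frac{F-G}{s}\ge\frac{13}{60}-\frac{17}{20}\,l+\frac{29}{15}\,l^2\ge\frac{13}{60}-\frac{17}{80}>0,
\]
which contradicts \eqref{FG}.
\end{proof}

\subsection{Mach configurations}

We use Cartesian coordinates $(x,y)$, with origin at the triple point $T$ and with axes in any convenient direction. Let $D_r$ be the disc of radius $r$ about the origin. For $\Lambda\ge1$, set
\[
\cU=\{U:\ \Lambda^{-1}\le\rho,\,p,\,u\le\Lambda,\ \ |v|\le\Lambda\}.
\]

\begin{definition}\label{def}
An entropy solution $U$ in a disc $D_{r_0}$ is a Mach configuration with bound $\Lambda$ and incoming states $U_0,U_1$ if the following conditions hold.
\begin{enumerate}
\item[\rm(i)] $U\in\cU$ almost everywhere.
\item[\rm(ii)] Three arcs $\Gamma_{\rm inc}$, $\Gamma_{\rm ref}$, $\Gamma_{\rm stem}$, which are $C^1$ up to their common endpoint $T$ and otherwise disjoint, divide $D_{r_0}$ into three domains{\rm:} $\Omega_0$ between $\Gamma_{\rm stem}$ and $\Gamma_{\rm inc}$, $\Omega_1$ between $\Gamma_{\rm inc}$ and $\Gamma_{\rm ref}$, and $\Omega$ between $\Gamma_{\rm ref}$ and $\Gamma_{\rm stem}$.
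\item[\rm(iii)] For $i=0,1$, the restriction of $U$ to $\Omega_i$ extends continuously to $\overline{\Omega_i}$, with value $U_i$ at $T$. Moreover, $p_1>p_0$.
\item[\rm(iv)] The three arcs are shocks. That is, at almost every point of each arc, $U$ has distinct one-sided approximate limits and the gas crosses the arc. It enters $\Omega_1$ through $\Gamma_{\rm inc}$, and enters $\Omega$ through $\Gamma_{\rm ref}$ and $\Gamma_{\rm stem}$.
\end{enumerate}
\end{definition}

Let $\bn_1,\bn_2,\bn_3$ be the downstream unit normals at $T$ to $\Gamma_{\rm inc}$, $\Gamma_{\rm ref}$, $\Gamma_{\rm stem}$. By \eqref{RH}, $U_1=\cH(U_0,\bn_1)$, and the traces of $U|_\Omega$ on $\Gamma_{\rm ref}$ and $\Gamma_{\rm stem}$ tend at $T$ to
\[
U_2:=\cH(U_1,\bn_2)\qquad\text{and}\qquad U_3:=\cH(U_0,\bn_3),
\]
respectively. These are limits along the two shocks only. The definition imposes no matching condition between them.

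\begin{remark}
No limit of $U$ at $T$ is assumed in $\Omega$, not even along rays. There is no bound on the variation of $U$ or on the curvature of the shocks. The strength of the reflected shock may vanish at $T$.
\end{remark}

\begin{remark}\label{rem:dead}
The lower bound on $u$ holds for a suitable choice of axes whenever $\bv$ stays in a compact subset of an open half-plane bounded by a line through the origin. This is so if $\|\bv-\bv_0\|_{L^\infty}<|\bv_0|$, as is expected for weak shocks.

This bound cannot be dropped, because of the classical possibility of a wedge of gas at rest between two diverging streams. Take $M_0^2=1+2\epsilon$ and $M_1^2=1+\epsilon$ with $\epsilon$ small, and a normal reflected shock. Take the Mach stem with $p_3=p_2$ that turns the flow in the same sense as the incident shock. By \eqref{RH}, $M_2^2$ and $M_3^2$ equal $1-\epsilon+o(\epsilon)$, and the stem turns the flow by $\sqrt3+o(1)$ times as much as the incident shock. Fill the sector between the directions $\bv_2$ and $\bv_3$ with gas at rest at pressure $p_2$. The result is a steady entropy solution that is subsonic in $\Omega$.
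\end{remark}

Our main result is the following.

\begin{theorem}[main theorem]\label{thm1}
Let $U_0,U_1$ be data for which Problem {\rm2.2} has no solution, for instance data with
\[
M_1>1,\qquad M_0^2\le\tfrac32 .
\]
For every $\Lambda\ge1$, there is $\delta>0$, depending only on $(\gamma,\Lambda,U_0,U_1)$, such that every Mach configuration with bound $\Lambda$ and incoming states $U_0,U_1$ has at least one of the following properties{\rm:}
\begin{enumerate}
\item[\rm(a)] $\max\{M_2,M_3\}>1+\delta${\rm;}
\item[\rm(b)] $\big|\{M>1+\delta\}\cap\Omega\cap D_r\big|\ge\delta r^2$ for all sufficiently small $r>0$.
\end{enumerate}
In both cases, $\{M>1+\delta\}\cap\Omega\cap D_r$ has positive measure for every $r>0$.
\end{theorem}

The same argument justifies the three-shock theory for shocks of any strength.

\begin{theorem}\label{thm2}
Let $U$ be a Mach configuration such that
\begin{equation}\label{asub}
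M_2\le1,\qquad M_3\le1,\qquad \lim_{r\to0}\frac1{r^2}\int_{\Omega\cap D_r}(M-1)^+\,dx\,dy=0 .
\end{equation}
Then \eqref{3ST} holds. Moreover, as $r\to0$, $U(rx,ry)$ converges in $L^1_{\rm loc}(\R^2)$ to the piecewise constant flow formed by $U_0,\dots,U_3$, with shocks along the tangent rays of the three arcs and a slip line in the direction of $\bv_2$.
\end{theorem}

Condition \eqref{asub} holds in particular if $M\le1$ almost everywhere in $\Omega$ near $T$. For Problem 2.1, Theorem \ref{thm1} has the following consequence.

\begin{corollary}
Let a self-similar solution of Problem {\rm2.1} be a Mach configuration near a point $\bxi_T$, with states {\rm(0)} and {\rm(1)} in $\Omega_0$ and $\Omega_1$. If $|\bxi_T-\bu_1|>c_1$ and $|\bxi_T|^2\le\frac32c_0^2$, then
\[
\lim_{r\to0}\ \operatorname*{ess\,sup}_{\bxi\in\Omega,\ |\bxi-\bxi_T|<r}\frac{|\bu-\bxi|}{c}>1 .
\]
\end{corollary}

\begin{remark}
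Every Mach configuration has $M_1\ge1$. If $M_1=1$, then $U_2=U_3=U_1$ solves Problem 2.2, and there is no paradox. The order $r^2$ in (b) is that of the centered wave in Guderley's local solution \cite{Gu2,VEB}. Our results are a priori statements about solutions. We do not construct a global solution of Problem 2.1, and we do not determine the wave pattern inside the supersonic region.
\end{remark}

\section{Proof of the main theorem --- Theorem \ref{thm1}}\label{sec3}

We work in Lagrangian coordinates $(x,\psi)$, in which the streamlines are horizontal. Set
\[
Q_r=(-r,r)^2,\qquad H_\pm=\{\pm\psi>0\},\qquad \Sigma=\{\psi=0,\ x\le0\},
\]
and $\cC_\pm=H_\pm\cap\{x<-2\Lambda|\psi|\}$. For a function $f$, write $f^h(x,\psi)=f(x+h,\psi)$ and $\Delta_hf=f^h-f$. Inequalities for $\Delta_hf$ in a square are understood at almost all points that lie in the square together with their translates.

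For $X=(a,w,\hat u,\hat v,p)$, consider the system
\begin{equation}\label{L}
a_x=w_\psi,\qquad \hat v_x+p_\psi=0,\qquad (\hat u+ap)_x=(pw)_\psi .
\end{equation}
These are the steady equations of mass and momentum when $X$ equals
\[
X(U):=\Big(\frac1{\rho u},\ \frac vu,\ u,\ v,\ p\Big).
\]
Our estimates are based on the quantity
\[
R(X,X')=(\hat u-\hat u')+w(\hat v-\hat v')+a(p-p').
\]
We first show that it has a sign when the entropy increases. Throughout, $B_*>0$ is a fixed constant.

\begin{lemma}\label{lem:sign}
Let $U,U'\in\cU$ satisfy $B=B'=B_*$ and $M,M'\le1$. Let $X=X(U)$ and $X'=X(U')$. There is $C=C(\gamma,\Lambda,B_*)$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] If $S'\ge S$, then $S'-S+|\bv'-\bv|^4\le C\,R(X,X')$.
\item[\rm(ii)] If $S'=S$, then
\[
|a'-a|^2+|w'-w|^2+|\bv'-\bv|^4\le C\big((a'-a)(p'-p)+(w'-w)(v'-v)\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
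When $B=B_*$, we have $c^2=(\gamma-1)(B_*-\frac12|\bv|^2)$ and
\begin{equation}\label{Pi}
p=K\Pi(\bv),\qquad \rho\bv=-K\nabla\Pi(\bv),\qquad\text{where } K=e^{-\frac{S}{\gamma-1}},\quad \Pi=\Big(\frac{c^2}{\gamma}\Big)^{\frac\gamma{\gamma-1}}.
\end{equation}
Also, $c^2-|\bv|^2=\frac{\gamma+1}2(c_*^2-|\bv|^2)$ with $c_*^2=2\mu B_*$. Thus $M\le1$ means $|\bv|\le c_*$. On this disc, $\Pi$ is smooth and positive, and
\[
-D^2\Pi=\Big(\frac{c^2}{\gamma}\Big)^{\frac1{\gamma-1}}\Big(I-\frac{\bv\otimes\bv}{c^2}\Big)\ge C^{-1}(c_*^2-|\bv|^2)I .
\]
Along $\bv_\theta=(1-\theta)\bv+\theta\bv'$, we have $c_*^2-|\bv_\theta|^2\ge\theta(1-\theta)|\bv'-\bv|^2$. Taylor's formula then gives
\[
d(\bv,\bv'):=\Pi(\bv)+\nabla\Pi(\bv)\cdot(\bv'-\bv)-\Pi(\bv')\ge C^{-1}|\bv'-\bv|^4 .
\]
By \eqref{Pi},
\[
R(X,X')=a\big(\rho\bv\cdot(\bv-\bv')+p-p'\big)=aK\,d(\bv,\bv')+a(K-K')\Pi(\bv'),
\]
which proves (i).

The bracket on the right-hand side of (ii) equals $R(X,X')+R(X',X)$. For $K=K'$, it is therefore at least $C^{-1}$ times
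\[
d(\bv,\bv')+d(\bv',\bv)=(\bv'-\bv)\cdot\sA(\bv'-\bv),\qquad \sA:=-\int_0^1D^2\Pi(\bv_\theta)\,d\theta .
\]
The matrix $\sA$ is symmetric, nonnegative, and bounded. Hence
\[
|\rho'\bv'-\rho\bv|^2=K^2|\sA(\bv'-\bv)|^2\le C(\bv'-\bv)\cdot\sA(\bv'-\bv).
\]
Since $a$ and $w$ are Lipschitz functions of $\rho\bv$ on $\cU$, (ii) follows.
\end{proof}

Along the streamlines, $R$ is also a divergence.

\begin{lemma}\label{lem:id}
Let $X$ be a bounded weak solution of \eqref{L} in a rectangle $(x_1,x_2)\times(\psi_1,\psi_2)$, and let $h>0$. Then, in the sense of distributions in $(x_1,x_2-h)\times(\psi_1,\psi_2)$,
\begin{equation}\label{id}
R(X,X^h)=\partial_x\int_0^hp^s\,\Delta_sa\,ds-\partial_\psi\int_0^hp^s\,\Delta_sw\,ds .
\end{equation}
\end{lemma}

\begin{proof}
Let $P=\int_0^hp^s\,ds$. By the second equation of \eqref{L}, $P$ is Lipschitz with $P_x=p^h-p$ and $P_\psi=\hat v-\hat v^h$. We may therefore multiply the first equation by $P$, which gives
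\[
(wP)_\psi-(aP)_x=w(\hat v-\hat v^h)+a(p-p^h).
\]
Integrating the translates of the third equation over $s\in(0,h)$ gives
\[
\partial_x\int_0^hp^sa^s\,ds-\partial_\psi\int_0^hp^sw^s\,ds=\hat u-\hat u^h .
\]
The sum of these two identities is \eqref{id}.
\end{proof}

Together, Lemmas \ref{lem:sign}--\ref{lem:id} give compactness and rule out entropy production in the limit. In the next lemma, the subscript $k$ is the index of a sequence.

\begin{lemma}\label{lem:cpt}
Let $U_\pm\in\cU$, $L_k\to\infty$, and $\epsilon_k\to0$. Let $U_k:Q_{L_k}\to\cU$ and $X_k:Q_{L_k}\to\R^5$ be measurable and satisfy the following conditions{\rm:}
\begin{enumerate}
\item[\rm(H1)] $X_k$ solves \eqref{L} in $Q_{L_k}\setminus\Sigma$, and $|X_k-X(U_k)|+|B(U_k)-B_*|\le\epsilon_k${\rm;}
\item[\rm(H2)] $\Delta_hS(U_k)\ge-\epsilon_k$ for every $h>0${\rm;}
\item[\rm(H3)] $|U_k-U_\pm|\le\epsilon_k$ in $\cC_\pm\cap Q_{L_k}${\rm;}
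\item[\rm(H4)] $(M(U_k)-1)^+\to0$ in $L^1_{\rm loc}(\R^2)$.
\end{enumerate}
Then a subsequence converges in $L^1_{\rm loc}(\R^2)$ to a function $U:\R^2\to\cU$ such that
\begin{equation}\label{limit}
\begin{gathered}
X(U)\text{ solves \eqref{L} in }\R^2\setminus\Sigma,\qquad B=B_*,\qquad M\le1,\\
S=S(U_\pm)\ \text{ in }H_\pm,\qquad U=U_\pm\ \text{ in }\cC_\pm .
\end{gathered}
\end{equation}
\end{lemma}

\begin{proof}
The proof has three steps. Write $S_k=S(U_k)$. Below, $E$ is an arbitrary compact subset of $H_+$ or $H_-$, and $0<h\le1$.

1. With $C$ as in Lemma \ref{lem:sign}, the function
\[
\Big(|S'-S|+|\bv'-\bv|^4-C\,R\big(X(U),X(U')\big)\Big)^+
\]
is continuous on the compact set $\cU\times\cU$. It vanishes on the zero set of the continuous function
\[
|B-B_*|+|B'-B_*|+(M-1)^++(M'-1)^++(S-S')^+ .
\]
For fixed $h$ and $(U,U')=(U_k,U_k^h)$, the second function tends to zero locally in measure, by (H1), (H2), and (H4). Hence the first tends to zero in $L^1_{\rm loc}$.

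Take $0\le\zeta\in C_c^\infty(H_+\cup H_-)$ with $\zeta=1$ on $E$, and test \eqref{id} for $X_k$ with $\zeta$. Using (H1), we obtain
\begin{equation}\label{key}
\limsup_{k\to\infty}\int_E\big(|\Delta_hS_k|+|\Delta_h\bv_k|^4\big)
\le C_E\limsup_{k\to\infty}\int_0^h\!\!\int_{\operatorname{supp}\zeta}|\Delta_sU_k|\,dx\,d\psi\,ds,
\end{equation}
with $C_E$ independent of $h$. The right-hand side is at most $C_Eh$. On $\cU$, the state is a Lipschitz function of $(\bv,S,B)$. Therefore,
\begin{equation}\label{quarter}
\limsup_{k\to\infty}\int_E|\Delta_hU_k|\le C_Eh^{1/4}.
\end{equation}

2. We insert \eqref{quarter}, with $\operatorname{supp}\zeta$ in place of $E$, into \eqref{key}. By Fatou's lemma for bounded sequences,
\[
\limsup_{k\to\infty}\int_E|\Delta_hS_k|\le C_Eh^{5/4}.
\]
Given $E\subset H_\pm$, choose $\ell>0$ with $E-(\ell,0)\subset\cC_\pm$. Let $E'$ be the union of the translates $E-(s,0)$ for $0\le s\le\ell$. Dividing the translation by $\ell$ into $n\ge\ell$ equal steps and using (H3), we find
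\[
\limsup_{k\to\infty}\int_E|S_k-S(U_\pm)|\le C_{E'}\,n\,(\ell/n)^{5/4}.
\]
Letting $n\to\infty$, we conclude that $S_k\to S(U_\pm)$ in $L^1_{\rm loc}(H_\pm)$.

3. Let $a_k,w_k,\hat v_k,p_k$ be the corresponding components of $X_k$. By \eqref{L}, the averages $\frac1h\int_0^hw_k^s\,ds$ and $\frac1h\int_0^hp_k^s\,ds$ have gradients $\frac1h(\Delta_hw_k,\Delta_ha_k)$ and $\frac1h(\Delta_hp_k,-\Delta_h\hat v_k)$ in $H_\pm$. For fixed $h$, they are thus precompact in $L^1(E)$. By \eqref{quarter}, their distances in $L^1(E)$ from $w_k$ and $p_k$ have upper limits at most $C_Eh^{1/4}$. Since $h$ is arbitrary, $(w_k,p_k)$ is precompact in $L^1(E)$.

On $\cU$, the state is a continuous function of $(w,p,S,B)$. Hence a subsequence of $U_k$ converges almost everywhere, and \eqref{limit} follows by dominated convergence.
\end{proof}

We come to the Liouville theorem. Note that no equation is assumed across the slit $\Sigma$.

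\begin{lemma}\label{lem:liou}
If $U:\R^2\to\cU$ satisfies \eqref{limit}, then $U=U_\pm$ in $H_\pm$. Moreover, $p_+=p_-$ and $w_+=w_-$, where $w_\pm=v_\pm/u_\pm$.
\end{lemma}

\begin{proof}
1. Since $\R^2\setminus\Sigma$ is simply connected, there are functions $Y$ and $Z$ on it with
\[
\nabla Y=(w,a),\qquad \nabla Z=(p,-v).
\]
They are Lipschitz in $H_+$ and in $H_-$. Their traces $Y^\pm$ and $Z^\pm$ on $\{\psi=0\}$ satisfy $Y^+=Y^-$ and $Z^+=Z^-$ for $x\ge0$. We normalize them to vanish at the origin. Since $U=U_\pm$ in $\cC_\pm$,
\begin{equation}\label{slit}
Y^\pm(x)=w_\pm x,\qquad Z^\pm(x)=p_\pm x\qquad\text{for }x\le0 .
\end{equation}

Fix $h>0$, and set $W=\Delta_hY$ and $P=\Delta_hZ$ in $H_+\cup H_-$. Then $|P|\le Ch$ and $\nabla W=(\Delta_hw,\Delta_ha)$. By Lemma \ref{lem:sign}(ii),
\begin{equation}\label{jac}
J:=P_xW_\psi-P_\psi W_x=\Delta_ha\,\Delta_hp+\Delta_hw\,\Delta_hv\ge C^{-1}\big(|\nabla W|^2+|\Delta_h\bv|^4\big).
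\end{equation}

For $L>\max\{1,h\}$, let $\zeta=1$ in $D_L$, $\zeta=0$ outside $D_{L^2}$, and $\zeta=2-\ln|(x,\psi)|/\ln L$ in between. Then $\|\nabla\zeta\|_{L^2}^2=2\pi/\ln L$. Integrating by parts in each half-plane, we have
\[
\int\zeta^2J=\int_\R\zeta^2\big(P^+W^+_x-P^-W^-_x\big)\,dx-2\int\zeta P\,(\zeta_xW_\psi-\zeta_\psi W_x).
\]
The integrand on the line vanishes for $x>0$, where the traces agree. It also vanishes for $x<-h$, where $W^\pm$ are constant by \eqref{slit}. Thus the line integral equals
\[
b(h):=\int_{-h}^0\big(P^+W^+_x-P^-W^-_x\big)\,dx,\qquad\text{and}\qquad |b(h)|\le Ch^2 .
\]
By \eqref{jac} and the Cauchy inequality, $\int\zeta^2|\nabla W|^2\le C|b(h)|+Ch^2/\ln L$. Letting $L\to\infty$ gives
\begin{equation}\label{energy}
\int_{\R^2}\big(|\Delta_hw|^2+|\Delta_ha|^2\big)\le C|b(h)|\le Ch^2 .
\end{equation}

2. By \eqref{energy}, $w_x$ and $a_x$ belong to $L^2(\R^2)$. Since $w_\psi=a_x$ off $\Sigma$, we have $\nabla w\in L^2(\R^2\setminus\Sigma)$. For almost every $r$, the function $w$ is absolutely continuous on the arc $\partial D_r\setminus\Sigma$, and equals $w_+$ and $w_-$ near its two ends. Hence
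\[
\frac{|w_+-w_-|^2}{2\pi r}\le\int_{\partial D_r\setminus\Sigma}|\nabla w|^2 .
\]
The right-hand side is integrable over $r\in(0,\infty)$. This forces $w_+=w_-=:w_*$.

3. We can now improve the bound on $b(h)$. Let $w(\cdot,0)$ be the Sobolev trace of $w$ from $H_+$. It equals $Y^+_x$, because $w(\cdot,\psi)=Y_x(\cdot,\psi)$ tends to $Y^+_x$ in distributions as $\psi\to0+$. For $-h<x<0$, \eqref{slit} gives
\[
W^+_x=W^-_x=w(x+h,0)-w_* .
\]
Consequently, $|b(h)|\le Ch\int_0^h|w(x,0)-w_*|\,dx$.

The function $w-w_*$ vanishes on the sector $\cC_+$. By the trace and Poincar\'e inequalities on the half-disc $D_h\cap H_+$, and by scaling,
\[
\int_0^h|w(x,0)-w_*|\,dx\le Ch\,\|\nabla w\|_{L^2(D_h\cap H_+)} .
\]
Therefore, $b(h)=o(h^2)$ as $h\to0$. Dividing \eqref{energy} by $h^2$ and letting $h\to0$, we obtain $w_x=a_x=0$.

It follows that $J=0$ for every $h$, and then $\Delta_h\bv=0$ by \eqref{jac}. Thus $U$ is independent of $x$, so that $U=U_\pm$ in $H_\pm$. Finally, the equation $v_x+p_\psi=0$ in $\{x>0\}$ gives $p_+=p_-$.
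\end{proof}

It remains to bring a Mach configuration into the setting of Lemma \ref{lem:cpt}. For this purpose, we replace the incoming flow by the constant states $U_2$ and $U_3$. The equations are then lost only on the slit. Let $\Phi(x,y)=(x,\psi)$ and $X$ be given by Lemma \ref{lem:lag}, and regard $U$ as a function of $(x,\psi)$.

\begin{lemma}\label{lem:ext}
Let $U$ be a Mach configuration with bound $\Lambda$, and let $B_*=B(U_0)$. Near the origin, $\Phi(\Omega)=\{x>\sigma(\psi)\}$, where $\sigma(0)=0$ and $|\sigma'|\le2\Lambda$. One of the shocks $\Gamma_{\rm ref}$, $\Gamma_{\rm stem}$ is mapped into $H_+$ and the other into $H_-$. Label $U_2,U_3$ as $U_\pm$ accordingly, and set
\[
\widetilde U=U\ \text{ in }\{x>\sigma(\psi)\},\qquad \widetilde U=U_\pm\ \text{ in }H_\pm\cap\{x<\sigma(\psi)\}.
\]
Then there are $r_1>0$, a solution $\widetilde X$ of \eqref{L} in $Q_{r_1}\setminus\Sigma$, and a function $\omega(r)$ tending to zero as $r\to0$, such that, for $r<r_1$ and all $h>0$,
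\begin{equation}\label{ext}
|\widetilde X-X(\widetilde U)|+|B(\widetilde U)-B_*|\le\omega(r),\qquad \Delta_hS(\widetilde U)\ge-\omega(r)\qquad\text{in }Q_r .
\end{equation}
\end{lemma}

\begin{proof}
Here $o(1)$ denotes a quantity whose essential supremum within distance $r$ of the origin tends to zero with $r$. We use the following fact twice. Suppose that the gradient of a Lipschitz function is within $\epsilon$ of a constant vector $\mathbf q$ on one side of a Lipschitz graph. Then its tangential derivative along the graph is within $\epsilon$ of $\mathbf q\cdot\bt$ almost everywhere. This is seen by translating the graph slightly to that side and passing to the limit.

1. Orient $\Gamma=\Gamma_{\rm ref}\cup\Gamma_{\rm stem}$ so that $\Omega$ lies on its right. If $\bt=(\tau^x,\tau^y)$ is the unit tangent, the downstream normal is $\bn=(\nu^x,\nu^y)=(\tau^y,-\tau^x)$.

Consider one of the two arcs. Let $U_i$, with $i\in\{0,1\}$, be the state ahead of it, and evaluate $\bt$ and $\bn$ at $T$. In $\Omega_i$, we have $\nabla\psi=\rho_i(-v_i,u_i)+o(1)$. The derivative of $\psi$ with respect to arc length is therefore $j+o(1)$, where
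\[
j=\rho_i\bv_i\cdot\bn\ge\rho_ic_i\ge\Lambda^{-1}.
\]
Hence $\psi$ increases along $\Gamma$ near $T$, and $\Phi(\Gamma)$ is a graph $x=\sigma(\psi)$ with $|\sigma'|\le2\Lambda$. For $\pm\psi>0$, we have $\sigma'=\sigma_\pm+o(1)$, where $\sigma_\pm$ is the value of $\tau^x/j$ for the corresponding arc. Since $\Phi$ preserves orientation, $\Phi(\Omega)$ is the side $x>\sigma(\psi)$.

2. By \eqref{L}, there is a Lipschitz map $\mathbf Y$ with values in $\R^3$, defined near the origin, such that
\begin{equation}\label{pot}
\mathbf Y_x=(w,\ p,\ pw),\qquad \mathbf Y_\psi=(a,\ -\hat v,\ \hat u+ap).
\end{equation}
Let $\mathbf F(U)$ and $\mathbf G(U)$ denote these two right-hand sides when $X=X(U)$. For any state with $\rho\bv\cdot\bn=j$, a direct computation gives
\[
\sigma_\pm\mathbf F(U)+\mathbf G(U)=\frac1j\big(\tau^y,\ -jv-p\nu^y,\ ju+p\nu^x\big).
\]
By the Rankine--Hugoniot conditions, this vector is the same for $U_\pm$ and for the state $U_i$ ahead of it. Since $X=X(U_i)+o(1)$ in $\Phi(\Omega_i)$, we deduce that
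\begin{equation}\label{tang}
\frac{d}{d\psi}\mathbf Y(\sigma(\psi),\psi)=\sigma_\pm\mathbf F(U_\pm)+\mathbf G(U_\pm)+o(1)\qquad\text{for }\pm\psi>0 .
\end{equation}

Set $\widetilde{\mathbf Y}=\mathbf Y$ for $x\ge\sigma(\psi)$, and
\[
\widetilde{\mathbf Y}(x,\psi)=\mathbf Y(\sigma(\psi),\psi)+(x-\sigma(\psi))\mathbf F(U_\pm)\qquad\text{in }H_\pm\cap\{x<\sigma(\psi)\}.
\]
This map is locally Lipschitz off $\Sigma$. For $x<\sigma(\psi)$, we have $\widetilde{\mathbf Y}_x=\mathbf F(U_\pm)$ and, by \eqref{tang}, $\widetilde{\mathbf Y}_\psi=\mathbf G(U_\pm)+o(1)$. The third component of $\widetilde{\mathbf Y}_x$ is everywhere the product of the first two. We may therefore define $\widetilde X$ from $\widetilde{\mathbf Y}$ by \eqref{pot}. Then $\widetilde X$ solves \eqref{L} off $\Sigma$, and $\widetilde X=X(\widetilde U)+o(1)$.

3. The states $U_0,\dots,U_3$ all have $B=B_*$. Translation to the left by $(2\Lambda+1)r$ carries $Q_r$ into $\{x<\sigma(\psi)\}$, where $B(U)=B_*+o(1)$. Thus \eqref{transport}, applied in $Q_{(2\Lambda+2)r}$, gives $B(\widetilde U)=B_*+o(1)$.

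For the entropy, let $(x_0,\psi_0)\in Q_r\cap H_\pm$ be a Lebesgue point of $S$ with $h:=x_0-\sigma(\psi_0)>0$. Assume that the downstream approximate limit of $U$ exists at $(\sigma(\psi_0),\psi_0)$. This holds for almost every $\psi_0$, since $\Phi$ is bi-Lipschitz. Average the inequality $\Delta_hS\ge-Cr$ from \eqref{transport} over the downstream part of a disc centered at $(\sigma(\psi_0),\psi_0)$, and let the radius tend to zero. Since the trace of $U$ is $U_\pm+o(1)$, we obtain
\begin{equation}\label{Slower}
S\ge S(U_\pm)-o(1)\qquad\text{in }H_\pm\cap\{x>\sigma(\psi)\}.
\end{equation}
This is the second inequality of \eqref{ext} for two points on opposite sides of the shock. For two points downstream, it follows from \eqref{transport}. For two points upstream, it is trivial.
\end{proof}

We can now prove both theorems.

\begin{proof}[\bf Proof of Theorem \ref{thm1}]
The particular case in the statement is covered by Lemma \ref{lem:alg}. Suppose that no $\delta$ has the asserted property. Then, for every $k$, there is a Mach configuration $U^{(k)}$, with bound $\Lambda$ and incoming states $U_0,U_1$, for which both (a) and (b) fail with $\delta=k^{-3}$. Apply Lemma \ref{lem:ext} to it, and mark the resulting objects by the superscript $(k)$.

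By Lemma \ref{lem:lag}, there is $C_0=C_0(\Lambda)$ such that the preimage of $Q_r$ under $\Phi^{(k)}$ lies in $D_{C_0r}$ for small $r$. Since (b) fails, we can choose an arbitrarily small $r_k$ such that $\omega^{(k)}(r_k)\le1/k$ and
\[
\big|\{M(U^{(k)})>1+k^{-3}\}\cap\Omega^{(k)}\cap D_{C_0r_k}\big|<k^{-3}(C_0r_k)^2 .
\]
Consider the rescaled functions
\begin{equation}\label{resc}
\widetilde U^{(k)}\Big(\frac{r_kx}{k},\frac{r_k\psi}{k}\Big),\qquad
\widetilde X^{(k)}\Big(\frac{r_kx}{k},\frac{r_k\psi}{k}\Big),\qquad (x,\psi)\in Q_k .
\end{equation}
They satisfy (H1) and (H2), by \eqref{ext}.

Since (a) fails, the constant states $U^{(k)}_\pm$ have Mach numbers at most $1+k^{-3}$. The function $M$ is bounded on $\cU$, and the bi-Lipschitz constants of $\Phi^{(k)}$ depend only on $\Lambda$. Hence the integral over $Q_k$ of $(M-1)^+$ for the state in \eqref{resc} is at most $Ck^{-3}k^2$, which gives (H4).

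Pass to a subsequence along which the labeling of the two shocks by $\pm$ is fixed and the normals $\bn_2^{(k)},\bn_3^{(k)}$ converge to some $\bn_2,\bn_3$. Then $U^{(k)}_\pm$ converge to states $U_\pm$, which are $\cH(U_1,\bn_2)$ and $\cH(U_0,\bn_3)$ in some order and have $M\le1$. Condition (H3) holds because $|(\sigma^{(k)})'|\le2\Lambda$.

By Lemmas \ref{lem:cpt}--\ref{lem:liou}, $p_+=p_-$ and $w_+=w_-$. Thus $(\bn_2,\bn_3)$ solves Problem 2.2, contrary to the assumption.

The last assertion is clear in case (b). In case (a), the downstream trace on one of the shocks has $M>1+\delta$ near $T$. Since this trace is an approximate limit from $\Omega$, the assertion holds as well.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm2}]
Let $r_k\to0$ be arbitrary, and let $L_k=r_k^{-1/2}$. By Lemma \ref{lem:ext} and \eqref{asub}, the functions $\widetilde U(r_kx,r_k\psi)$ and $\widetilde X(r_kx,r_k\psi)$ satisfy (H1)--(H4) in $Q_{L_k}$. Lemmas \ref{lem:cpt}--\ref{lem:liou} give \eqref{3ST}. They also show that every such sequence has a subsequence converging to $U_\pm$ in $H_\pm$. Since $\Phi$ is bi-Lipschitz, it follows that
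\begin{equation}\label{conv}
\lim_{r\to0}\frac1{r^2}\int_{\Omega\cap D_r\cap\{\pm\psi>0\}}|U-U_\pm|\,dx\,dy=0 .
\end{equation}

It remains to locate the curve $\Omega\cap\{\psi=0\}$. By \eqref{ygrad}, we may take the coordinate $y$ as the first component of $\mathbf Y$. If $\widetilde Y$ is the first component of $\widetilde{\mathbf Y}$, the curve is then $y=\widetilde Y(x,0)$, $x>0$. The functions $r^{-1}\widetilde Y(rx,r\psi)$ are uniformly Lipschitz on bounded subsets of $\{x>0\}$ and vanish at the origin. Their $x$-derivatives converge in $L^1_{\rm loc}$ to $w_+=w_-=v_2/u_2$. Hence $\widetilde Y(x,0)/x\to v_2/u_2$ as $x\to0+$, so that the curve is tangent to $\bv_2$ at $T$. Together with \eqref{conv} and Definition \ref{def}(ii)--(iii), this gives the stated convergence.
\end{proof}

\begin{remark}
If $M_2,M_3\le1$ in Theorem \ref{thm1}, the supersonic set is produced by an expansion of finite strength concentrated at $T$. Indeed, $p=K(c^2/\gamma)^{\gamma/(\gamma-1)}$ and $c^2=2(\gamma-1)B/(2+(\gamma-1)M^2)$ for every state. By \eqref{ext} and \eqref{Slower}, on the set $\Omega\cap\{M>1+\delta\}\cap\{\pm\psi>0\}$,
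\[
\frac{p}{p_\pm}\le\Big(\frac{\gamma+1}{2+(\gamma-1)(1+\delta)^2}\Big)^{\frac\gamma{\gamma-1}}+o(1).
\]
Thus, on a fixed fraction of every small disc about $T$, the pressure has fallen by a fixed factor since the gas crossed the shock.
\end{remark}

\appendix
\section{Lagrangian coordinates for bounded solutions}\label{app}

Because of the source term $f_0$, the mass flux has no stream function. In this appendix, we obtain one by means of an integrating factor that tends to one at the origin.

\begin{lemma}\label{lem:lag}
Let $U$ be an entropy solution near the origin with values in $\cU$. On a rectangle centered at the origin, there are a measurable function $\lambda$ and a Lipschitz function $\psi$ such that
\[
|\ln\lambda|\le C|x|,\qquad \nabla\psi=\lambda\rho\,(-v,u),\qquad \psi(0,0)=0 .
\]
The map $\Phi(x,y)=(x,\psi)$ preserves orientation and is bi-Lipschitz, with constants depending only on $\Lambda$. In the coordinates $(x,\psi)$, system \eqref{L} has a solution $X$ near the origin with $|X-X(U)|\le C|x|$. Moreover, for small $r$ and all $h>0$,
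\begin{equation}\label{transport}
|\Delta_hB|\le Cr,\qquad \Delta_hS\ge-Cr\qquad\text{in }Q_r .
\end{equation}
Here $C$ depends only on $\gamma$, $\Lambda$, and the bounds of the $f_i$.
\end{lemma}

\begin{remark}
Without source terms, this is the transformation of Wagner \cite{Wa}, with $x$ in the role of time. See also Gusev \cite{Gus} for bounded nearly incompressible fields.
\end{remark}

\begin{proof}
Let $\mathbf m^\epsilon=(m_1^\epsilon,m_2^\epsilon)$ and $f_0^\epsilon$ be mollifications of $\rho\bv$ and $f_0$ on a small square about the origin. Then
\[
\dv\mathbf m^\epsilon=f_0^\epsilon,\qquad m_1^\epsilon\ge\Lambda^{-2},\qquad |m_2^\epsilon|\le\Lambda^2m_1^\epsilon .
\]
Hence there is a rectangle, independent of $\epsilon$, each point of which is joined to $\{x=0\}$ by an integral curve of $\mathbf m^\epsilon$ inside the square. Along these curves, solve
\[
\mathbf m^\epsilon\cdot\nabla\ln\lambda^\epsilon=-f_0^\epsilon,\qquad \lambda^\epsilon|_{x=0}=1 .
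\]
Then $\dv(\lambda^\epsilon\mathbf m^\epsilon)=0$ and $e^{-C|x|}\le\lambda^\epsilon\le e^{C|x|}$. Let $\lambda$ be a weak-$*$ limit of $\lambda^\epsilon$ in $L^\infty$. It satisfies the same bounds. Since $\mathbf m^\epsilon\to\rho\bv$ in $L^1$, we have $\dv(\lambda\rho\bv)=0$, which yields $\psi$.

Shrink the rectangle so that $\frac12\le\lambda\le2$. Then $\psi_y\ge\frac12\Lambda^{-2}$ and $|\nabla\psi|\le4\Lambda^2$, and the stated properties of $\Phi$ follow. Its inverse satisfies
\begin{equation}\label{ygrad}
y_x=w:=\frac vu,\qquad y_\psi=a:=\frac1{\lambda\rho u},
\end{equation}
so that $a_x=w_\psi$.

Lipschitz test functions are admissible in \eqref{bal}. Changing variables in the weak formulation, we see that a relation $F_x+G_y=f$ between bounded functions becomes
\[
(aF)_x+(G-wF)_\psi=af,
\]
and likewise for inequalities. Thus \eqref{bal} gives
\[
\Big(\frac u\lambda+ap\Big)_x-(pw)_\psi=af_1,\qquad
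\Big(\frac v\lambda\Big)_x+p_\psi=af_2,\qquad
\Big(\frac B\lambda\Big)_x=af_3,\qquad
\Big(\frac S\lambda\Big)_x\ge af_4 .
\]
The last two relations imply \eqref{transport}, since $|\lambda-1|\le Cr$ in $Q_r$. Finally, set
\[
\hat u=\frac u\lambda-\int_0^x(af_1)(s,\psi)\,ds,\qquad \hat v=\frac v\lambda-\int_0^x(af_2)(s,\psi)\,ds .
\]
Then $X=(a,w,\hat u,\hat v,p)$ solves \eqref{L}, and $|X-X(U)|\le C|x|$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT} W. Bleakney and A. H. Taub, Interaction of shock waves, \emph{Rev. Modern Phys.} 21 (1949), 584--605.

\bibitem{CF} G.-Q. Chen and M. Feldman, \emph{The Mathematics of Shock Reflection-Diffraction and von Neumann's Conjectures}, Princeton University Press, 2018.

\bibitem{CFHX} G.-Q. Chen, M. Feldman, J. Hu, and W. Xiang, Loss of regularity of solutions of the Lighthill problem for shock diffraction for potential flow, \emph{SIAM J. Math. Anal.} 52 (2020), 1096--1114.

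\bibitem{CHW} G.-Q. Chen, F.-M. Huang, and T.-Y. Wang, Subsonic-sonic limit of approximate solutions to multidimensional steady Euler equations, \emph{Arch. Ration. Mech. Anal.} 219 (2016), 719--740.

\bibitem{CDY} J. Chen, X. Deng, and X. You, Local stability of direct Mach configurations, arXiv:2609.35365.

\bibitem{Ch1} S. Chen, Stability of a Mach configuration, \emph{Comm. Pure Appl. Math.} 59 (2006), 1--35.

\bibitem{Ch2} S. Chen, Mach configuration in pseudo-stationary compressible flow, \emph{J. Amer. Math. Soc.} 21 (2008), 63--100.

\bibitem{CH} P. Colella and L. F. Henderson, The von Neumann paradox for the diffraction of weak shock waves, \emph{J. Fluid Mech.} 213 (1990), 71--94.

\bibitem{CoF} R. Courant and K. O. Friedrichs, \emph{Supersonic Flow and Shock Waves}, Interscience, 1948.

\bibitem{El} V. Elling, Triple points and sign of circulation, arXiv:1910.10229.

\bibitem{FLY} B. Fang, L. Liu, and H. Yuan, Global uniqueness of transonic shocks in two-dimensional steady compressible Euler flows, \emph{Arch. Ration. Mech. Anal.} 207 (2013), 317--345.

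\bibitem{GRT} I. M. Gamba, R. R. Rosales, and E. G. Tabak, Constraints on possible singularities for the unsteady transonic small disturbance (UTSD) equations, \emph{Comm. Pure Appl. Math.} 52 (1999), 763--779.

\bibitem{GP} F. Golse and B. Perthame, Optimal regularizing effect for scalar conservation laws, \emph{Rev. Mat. Iberoam.} 29 (2013), 1477--1504.

\bibitem{Gu1} K. G. Guderley, Considerations on the structure of mixed subsonic-supersonic flow patterns, Air Materiel Command Technical Report F-TR-2168-ND, Wright Field, 1947.

\bibitem{Gu2} K. G. Guderley, \emph{The Theory of Transonic Flow}, Pergamon Press, 1962.

\bibitem{Gus} N. A. Gusev, On the one-dimensional continuity equation with a nearly incompressible vector field, arXiv:1610.08848.

\bibitem{He} L. F. Henderson, On the confluence of three shock waves in a perfect gas, \emph{Aeronaut. Quart.} 15 (1964), 181--197.

\bibitem{HM} L. F. Henderson and R. Menikoff, Triple-shock entropy theorem and its consequences, \emph{J. Fluid Mech.} 366 (1998), 179--210.

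\bibitem{HB} J. K. Hunter and M. Brio, Weak shock reflection, \emph{J. Fluid Mech.} 410 (2000), 235--261.

\bibitem{Se} D. Serre, Shock reflection in gas dynamics, in \emph{Handbook of Mathematical Fluid Dynamics}, Vol. 4, Elsevier, 2007, 39--122.

\bibitem{SA} B. W. Skews and J. T. Ashworth, The physical nature of weak shock wave reflection, \emph{J. Fluid Mech.} 542 (2005), 105--114.

\bibitem{St} J. Sternberg, Triple-shock-wave intersections, \emph{Phys. Fluids} 2 (1959), 179--206.

\bibitem{TR} E. G. Tabak and R. R. Rosales, Focusing of weak shock waves and the von Neumann paradox of oblique shock reflection, \emph{Phys. Fluids} 6 (1994), 1874--1892.

\bibitem{TH} A. M. Tesdall and J. K. Hunter, Self-similar solutions for weak shock reflection, \emph{SIAM J. Appl. Math.} 63 (2002), 42--61.

\bibitem{TSK} A. M. Tesdall, R. Sanders, and B. L. Keyfitz, Self-similar solutions for the triple point paradox in gasdynamics, \emph{SIAM J. Appl. Math.} 68 (2008), 1360--1377.

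\bibitem{VEB} E. I. Vasilev, T. Elperin, and G. Ben-Dor, Analytical reconsideration of the von Neumann paradox in the reflection of a shock wave over a wedge, \emph{Phys. Fluids} 20 (2008), 046101.

\bibitem{VK} E. I. Vasil'ev and A. N. Kraiko, Numerical simulation of weak shock diffraction over a wedge under the von Neumann paradox conditions, \emph{Comput. Math. Math. Phys.} 39 (1999), 1335--1345.

\bibitem{vN} J. von Neumann, Oblique reflection of shocks (1943), in \emph{Collected Works}, Vol. 6, Pergamon Press, 1963, 238--299.

\bibitem{Wa} D. H. Wagner, Equivalence of the Euler and Lagrangian equations of gas dynamics for weak solutions, \emph{J. Differential Equations} 68 (1987), 118--136.

\end{thebibliography}

\end{document}
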